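# A universal polynomial time classifier for tame partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set estimator for binary classification is tied to a prescribed family of sets, and the cost of fitting it typically has an exponent that grows with the number of parameters. We show that in fixed dimension one polynomial time algorithm competes with all *tame* families at once, meaning all families definable in an o-minimal structure. These include the sets bounded by algebraic surfaces of any given degree and the decision regions of any given neural network architecture with the usual activations. The algorithm also competes with all decorated partitions into $m$ tame cells, hierarchical or not. Its risk exceeds that of the competitor by at most $C(mn^{\delta}/n)^{1/2}$, where $\delta>0$ is arbitrary, and it attains the corresponding fast rates under an unknown margin condition. Nothing is assumed about the marginal distribution. The competitors are evaluated on the first $O(\log n)$ digits of each feature. We prove that neither this restriction nor the factor $n^\delta$ can be improved, even with unlimited computing time. The main tool is a version of the Pila–Wilkie theorem for sets with interior.

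## 1. Introduction

The design of a set estimator involves a compromise. Rich families of sets approximate the Bayes set well, but only special families can be searched quickly. Dyadic trees [8, 23] are the standard example of the second kind. Binev, Cohen, Dahmen and DeVore [7] enriched these trees by cutting each leaf with a hyperplane, and obtained adaptive rates for arbitrary marginal distributions. They observed [7, Remark 6.4] that algebraic cuts of higher degree give better rates but seem hard to implement. Free triangulations and neural networks meet the same obstacle.

This paper shows that, in fixed dimension and at the level of polynomial time computation, the compromise can be avoided. We construct a single classifier that matches the oracle inequalities of all these methods, up to a factor $n^\delta$, without being told which one it is compared with.

We use the following setting. Let $X=[0,1]^d$, and let $\rho$ be a probability measure on $X\times\{-1,1\}$ with marginal $\rho_X$ and regression function $\eta(x)=\mathbb E(y|x)$. A set $\Omega\subset X$ is viewed as the classifier that predicts $1$ exactly on $\Omega$. Its misclassification probability $R(\Omega)$ is minimized by $\Omega^*=\{\eta\ge0\}$, and its excess risk is

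$$
\mathcal E(\Omega):=R(\Omega)-R(\Omega^*)=\int_{\Omega\triangle\Omega^*}|\eta|\,d\rho_X .
$$

The data are $n$ independent draws from $\rho$. The margin condition [19, 24] of order $\alpha$ reads

$$
\rho_X\{|\eta|\le t\}\le C_\alpha t^\alpha,\qquad 0<t\le1. \tag{1.1}
$$

Every $\rho$ satisfies it with $\alpha=0$. The case $\alpha=\infty$ means that $|\eta|$ is bounded away from zero.

We next describe the competitors. An *o-minimal structure* consists of a Boolean algebra of subsets of $\mathbb R^N$ for each $N$, whose members are called definable. It must contain the semialgebraic sets and be closed under products and coordinate projections, and its subsets of $\mathbb R$ must be finite unions of points and intervals [25]. We call a family $\mathcal F$ of subsets of $X$ *tame* if it consists of the fibers $\{x:(x,w)\in W\}$ of a set $W$ definable in some o-minimal structure.

There is one such structure that contains the exponential and all analytic functions restricted to compact boxes [26]. Hence the decision regions of a fixed network built from arithmetic operations, maxima, exponentials and logarithms form a tame family. No bound on the weights is required.

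Given a tame $\mathcal F$, which we may assume contains $X$, let $\mathcal S_m(\mathcal F)$ be the collection of sets

$$
S=\bigcup_{i}\,(P_i\cap F_i), \tag{1.2}
$$

where the *cells* $P_i\in\mathcal F$ form a partition of $X$ with at most $m$ members and the *decorations* $F_i\in\mathcal F$ are arbitrary. Thus $\mathcal S_1(\mathcal F)=\mathcal F$. Decorated dyadic trees of any degree and free triangulations with curved cuts are of this form.

Finally, for a positive integer $q$, let $G_q:=\{0,1/q,\dots,1\}^d$, and let $\pi_q:X\to G_q$ round each coordinate down. The set

$$
S^{[q]}:=\{x\in X:\pi_q(x)\in S\}
$$

is the classifier $S$ applied to features recorded with resolution $1/q$. If the features take their values in $G_q$, then $S^{[q]}$ and $S$ have the same risk.

Our main result is Theorem 5.1. Fix $d$, $\kappa$ and $\delta>0$. For $q\le n^\kappa$, our algorithm runs in time polynomial in $n$. With high probability, its output satisfies

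$$
R(\widehat\Omega)\le\inf_{S\in\mathcal S_m(\mathcal F)}R(S^{[q]})+C_{\mathcal F}\Big(\frac{mn^\delta}{n}\Big)^{1/2} \tag{1.3}
$$

for all tame $\mathcal F$ and all $m$ simultaneously, whatever the measure $\rho$. Under (1.1) it also satisfies

$$
\mathcal E(\widehat\Omega)\le2\inf_{S\in\mathcal S_m(\mathcal F)}\mathcal E(S^{[q]})+C_{\mathcal F}\Big(\frac{mn^\delta}{n}\Big)^{(1+\alpha)/(2+\alpha)} . \tag{1.4}
$$

The family $\mathcal F$ affects neither the algorithm nor its running time. In particular, with $m=1$, one algorithm learns every fixed network architecture agnostically, at nearly the parametric rate.

Theorem 6.1 shows that the result is sharp in two respects. If the number of digits grows faster than $\log n$, then no algorithm achieves (1.3) with any remainder tending to zero. If it is of order $\log n$, then $n^\delta$ cannot be replaced by any prescribed factor $n^{o(1)}$.

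Let us compare this with earlier work. Each tame family has finite VC dimension [17, 18], so empirical risk minimization over it has good statistical properties. However, exhaustive search over a semialgebraic family with $D$ parameters takes time $n^{O(D)}$. There are conditional lower bounds already for halfspaces [20], and training two-layer networks is NP-hard in the plane [13]. Faster agnostic learners are known for polygons in the plane [12] and under product marginals [15]. Subexponential algorithms in high dimension are known for combinations of halfspaces [3, 4].

All these algorithms are tailored to their class. Model selection can combine countably many classes, but there are uncountably many tame families. To our knowledge, (1.3) is new even as a purely statistical statement.

When $\rho_X$ has a bounded density, a tame boundary can be replaced by its local Taylor approximations. For a general marginal this fails, because all the mass may lie exponentially close to the boundary. We therefore need an *exact* representation. Theorem 4.1 states that, on $G_q$, every tame set is a disjoint union of $O(q^\delta)$ semialgebraic sets whose complexity depends only on $d$ and $\delta$.

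The proof uses the determinant method of Bombieri and Pila [9] and follows the induction of Pila and Wilkie [22]. Their counting theorem discards the interior of a set, whereas we must determine on which side of the boundary each grid point lies. The closest result known to us is that of Habegger [14], who extended the method to rational points near a definable set. Related decompositions occur in semialgebraic range searching. For $N$ arbitrary points, these use about $N^{1-1/d}$ pieces [2], or else storage whose exponent is the number of parameters [1].

In Section 2 we bound the estimation error of a linear program that competes with all partitions into members of a finite dictionary. In Section 3 we iterate this program to exploit margin conditions. Section 4 contains the representation theorem, and Section 5 derives the risk bounds. The lower bounds are proved in Section 6. Section 7 treats the implementation and its limitations.

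## 2. A bound for the estimation error over free partitions

Fix $q$ and write $G=G_q$. In this section and the next, sets and functions on $G$ are identified with their pullbacks to $X$ under $\pi_q$.

Let $\mathcal D$ be a collection of nonempty subsets of $G$, called the *dictionary*. For $S\subset G$, let $M(S)$ be the smallest size of a partition of $G$ into members of $\mathcal D$, each contained in $S$ or disjoint from it. We consider only those $S$ for which such a partition exists.

These partitions need not come from a tree, so pruning is not available. We work instead with randomized classifiers $\phi:G\to[0,1]$, for which

$$
R(\phi):=R(\varnothing)-\int\phi\,\eta\,d\rho_X,\qquad \mathcal E(\phi):=R(\phi)-R(\Omega^*).
$$

This agrees with the earlier notation when $\phi=\chi_\Omega$. We write $\|\cdot\|_1$ for the norm of $L_1(\rho_X)$.

Suppose that we have a batch of $N\le n$ samples and a number $\varepsilon\ge1/n$. If $U$ is a function of one sample with $|U|\le1$ and $\mathbb EU^2\le\mu$, then Bernstein's inequality gives, for its empirical mean $\bar U$,

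$$
\mathbb P\{|\bar U-\mathbb EU|>\sqrt{\mu\varepsilon}+\varepsilon\}\le2e^{-N\varepsilon/2}. \tag{2.1}
$$

Let $\phi$ be independent of the batch. For $A\in\mathcal D$ and $v\in\{0,1\}$, adding the function $b_{A,v}:=(v-\phi)\chi_A$ to $\phi$ resets its value to $v$ on $A$. For each such function $b$, put

$$
g(b):=\mathbb E\big(y\,b(x)\big),\qquad \mu(b):=\mathbb E|b(x)|,
$$

and let $\bar g(b)$ and $\bar\mu(b)$ be the empirical versions. Let $\operatorname{pen}(b)$ be $2\sqrt{\bar\mu(b)\varepsilon}+3\varepsilon$, rounded up to a multiple of $1/n$. Penalties of this shape were used for trees in [23]. We solve the linear program

$$
\text{maximize }\sum_{A,v}c_{A,v}\big(\bar g(b_{A,v})-\operatorname{pen}(b_{A,v})\big)
\quad\text{subject to}\quad c_{A,v}\ge0,\quad \sum_{A,v}c_{A,v}\chi_A\le1\ \text{ on }G. \tag{2.2}
$$

At each point of $G$, the function $\phi+\sum c_{A,v}b_{A,v}$ is a convex combination of $\phi$, $0$ and $1$. We define $\phi^+:G\to[0,1]$ by rounding its values down to multiples of $1/n$.

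**Lemma 2.1.** *With probability at least $1-8\,\#(\mathcal D)e^{-N\varepsilon/2}$, we have for all $S\subset G$*

$$
R(\phi^+)-R(S)\le4\sqrt{M(S)\,\varepsilon\,\|\phi-\chi_S\|_1}+9M(S)\,\varepsilon .
$$

*Proof.* Apply (2.1) to $yb(x)$ and to $|b(x)|$, for each of the $2\#(\mathcal D)$ functions $b$. With the stated probability, both $|\bar g-g|$ and $|\bar\mu-\mu|$ are at most $\sqrt{\mu\varepsilon}+\varepsilon$ for every $b$.

Since $\sqrt{\mu\varepsilon}\le(\mu+\varepsilon)/2$, we get $\mu\le2\bar\mu+3\varepsilon$ and $\bar\mu\le\frac32(\mu+\varepsilon)$. Consequently

$$
\sqrt{\mu\varepsilon}+\varepsilon\le\operatorname{pen}\le3\sqrt{\mu\varepsilon}+7\varepsilon,
$$

and so

$$
g(b)-4\sqrt{\mu(b)\varepsilon}-8\varepsilon\le\bar g(b)-\operatorname{pen}(b)\le g(b). \tag{2.3}
$$

Let $L$ be the value of (2.2). The risk is affine and the coefficients are nonnegative, so the upper bound in (2.3) gives

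$$
R(\phi^+)\le R(\phi)-L+1/n.
$$

Now let $A_1,\dots,A_M$ be a partition attaining $M=M(S)$, and let $v_i$ be the value of $\chi_S$ on $A_i$. Giving coefficient one to the functions $b_i=b_{A_i,v_i}$, and zero to all others, is feasible in (2.2). The $b_i$ have disjoint supports and sum to $\chi_S-\phi$. Therefore

$$
\sum_i g(b_i)=R(\phi)-R(S),\qquad \sum_i\mu(b_i)=\|\phi-\chi_S\|_1 .
$$

The lower bound in (2.3) and the Cauchy–Schwarz inequality yield

$$
L\ge R(\phi)-R(S)-4\sqrt{M\varepsilon\|\phi-\chi_S\|_1}-8M\varepsilon .
$$

Since $1/n\le M\varepsilon$, the lemma follows. ∎

## 3. Margin conditions

Condition (1.1) implies that, for every measurable $U\subset X$,

$$
\rho_X(U)\le C_\gamma\Big(\int_U|\eta|\,d\rho_X\Big)^\gamma,\qquad\gamma:=\frac\alpha{1+\alpha}\in[0,1], \tag{3.1}
$$

where $C_\gamma$ depends only on the margin parameters; see [24] or [7, Section 3]. For $\gamma=0$ we use the convention $0^0=1$ and take $C_\gamma=1$.

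If $u=|\phi-\chi_{\Omega^*}|$, then $\mathcal E(\phi)=\int u|\eta|\,d\rho_X$. Applying (3.1) to the sets $\{u>t\}$, integrating over $t\in(0,1)$ and using Jensen's inequality gives $\|u\|_1\le C_\gamma\mathcal E(\phi)^\gamma$. Hence

$$
\|\phi-\phi'\|_1\le2C_\gamma\max\{\mathcal E(\phi),\mathcal E(\phi')\}^\gamma . \tag{3.2}
$$

Thus a better starting point in Lemma 2.1 gives a smaller remainder. This suggests iterating, as in the localization argument of [16].

Let $n\ge4$ and let $r$ be a positive integer. Set

$$
T:=\lceil\log_2\log_2n\rceil,\qquad N:=\Big\lfloor\frac n{T+1}\Big\rfloor,\qquad \varepsilon:=\frac2N\big\lceil\log_2\big(n^{r+1}\#(\mathcal D)\big)\big\rceil, \tag{3.3}
$$

and form $T+1$ disjoint batches of $N$ samples.

*Step 1.* Put $\phi_0:=0$. For $t=1,\dots,T$, compute $\phi_t:=\phi_{t-1}^+$ from batch $t$.

*Step 2.* Among the sets $\Omega_i:=\{\phi_T\ge i/n\}$, $i=1,\dots,n$, let $\widehat\Omega$ be one with the smallest empirical risk on the last batch.

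**Theorem 3.1.** *Suppose that (3.1) holds. With probability at least $1-10n^{-r}$, we have for all $S\subset G$, writing $\xi:=M(S)\varepsilon$,*

$$
R(\widehat\Omega)-R(S)\le C\Big(\sqrt{\xi\,\mathcal E(S)^\gamma}+\xi^{1/(2-\gamma)}\Big) \tag{3.4}
$$

*and*

$$
\mathcal E(\widehat\Omega)\le2\mathcal E(S)+C\xi^{1/(2-\gamma)}. \tag{3.5}
$$

*The constant $C$ depends only on $C_\gamma$.*

*Proof.* Let $\Omega'$ have the smallest risk among the $\Omega_i$. Since $\phi_T$ is the average of their indicators, $R(\Omega')\le R(\phi_T)$.

Conditioning each time on the preceding batches, we apply Lemma 2.1 to the first $T$ batches, and (2.1) to the $n$ variables $y(\chi_{\Omega_i}-\chi_{\Omega'})(x)$ on the last. The total failure probability is at most $(8T+2n)n^{-r-1}\le10n^{-r}$. We work outside this event. The definition of $\widehat\Omega$ then gives

$$
R(\widehat\Omega)-R(\Omega')\le\sqrt{\varepsilon\rho_X(\widehat\Omega\triangle\Omega')}+\varepsilon. \tag{3.6}
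$$

Fix $S$. We may assume $\xi\le1$, since otherwise both claims are trivial. Put

$$
a:=\mathcal E(S),\qquad \Delta:=\sqrt{\xi a^\gamma}+\xi^{1/(2-\gamma)}.
$$

Then $1/n\le\varepsilon\le\xi\le\Delta$ and $\xi\le\Delta^{2-\gamma}$. For $v\ge1$ it follows that

$$
\sqrt{\xi(a+v\Delta)^\gamma}\le\sqrt{\xi a^\gamma}+\sqrt\xi\,(v\Delta)^{\gamma/2}\le2\Delta\sqrt v .
$$

By (3.2), any two classifiers $\phi,\phi'$ with excess risk at most $a+v\Delta$ therefore satisfy

$$
4\sqrt{\xi\|\phi-\phi'\|_1}+9\xi\le K\Delta\sqrt v,\qquad K:=8\sqrt{2C_\gamma}+9. \tag{3.7}
$$

Let $v_t:=\max\{1,(\mathcal E(\phi_t)-a)/\Delta\}$. Lemma 2.1 and (3.7) give $v_{t+1}\le K\sqrt{v_t}$. Since $v_0\le n$, we obtain

$$
v_T\le K^2n^{2^{-T}}\le2K^2.
$$

Next let $v:=\max\{1,(\mathcal E(\widehat\Omega)-a)/\Delta\}$. Both $\widehat\Omega$ and $\Omega'$ have excess risk at most $a+v\Delta$. Thus (3.6) and (3.7) give $v\le2K^2+K\sqrt v$, so $v\le4K^2$. This proves (3.4).

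Finally, with $\zeta=\xi^{1/(2-\gamma)}$ and $C\ge1$,

$$
C\sqrt{\xi a^\gamma}=C\zeta^{1-\gamma/2}a^{\gamma/2}\le a+C^2\zeta,
$$

which gives (3.5). ∎

## 4. Exact representation of tame sets on a grid

We now look for a dictionary of polynomial size for which $M(S)$ is small whenever $S$ is the trace of a tame set.

Let $\mathcal A_k$ be the collection of subsets of $\mathbb R^d$ that are Boolean combinations of at most $k$ sets $\{p>0\}$, where the $p$ are real polynomials of degree at most $k$. By quantifier elimination, a set defined by a first-order formula of bounded length, in polynomials of bounded degree, belongs to $\mathcal A_k$ for a bounded $k$. This bound does not depend on the coefficients.

**Theorem 4.1.** *For every $d$ and $\delta>0$ there is an integer $k=k(d,\delta)$ with the following property. For each tame family $\mathcal F$ there is a constant $C$ such that, for all $F\in\mathcal F$ and all $q\ge1$, the grid $G_q$ can be partitioned into at most $Cq^\delta$ sets $A\cap G_q$ with $A\in\mathcal A_k$, each contained in $F$ or disjoint from $F$.*

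The essential point is that $k$ does not depend on $\mathcal F$. We use three known results. Sets appearing together are understood to be definable in the same structure.

**(F1) Dimension** [25, Chapter 4]. Definable sets have a dimension, which is monotone under inclusion and satisfies $\dim(A\cup B)=\max\{\dim A,\dim B\}$. For nonempty $A$ we have $\dim(\overline A\setminus A)<\dim A$. Sets of dimension zero are finite. If $\dim A\ge j\ge1$, then the projection of $A$ on some $j$ coordinates has nonempty interior.

**(F2) Parametrization** [22, Theorem 2.3 and Section 5]. Let $\mathcal G$ be a tame family and $\ell\ge1$. There is an integer $J$ such that, for $0\le j\le d$, each member of $\mathcal G$ of dimension at most $j$ is covered by the images of at most $J$ maps $\varphi:(0,1)^j\to X$. These maps are of class $C^\ell$, and all partial derivatives of order at most $\ell$ of their components are bounded by one. Here $(0,1)^0$ is a point. This is the o-minimal form of the Yomdin–Gromov lemma.

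**(F3) Cylindrical decomposition** [6, Chapters 5 and 11]; see also [11]. For all $d$ and $b$ there is an integer $b'$ with the following property. Given $N\ge1$ polynomials of degree at most $b$, one can partition $\mathbb R^d$ into at most $b'N^{2^d}$ connected sets from $\mathcal A_{b'}$, on each of which every one of the polynomials has constant sign.

We first cover a tame set of lower dimension by a few simple tubes. They are so thin that the grid points in each tube lie on an algebraic set of low degree.

**Lemma 4.2.** *Let $1\le j\le d$ and $\delta>0$. There is $b=b(d,\delta)$ such that, for each tame family $\mathcal G$, the following holds with some constant $C$. If $\Gamma\in\mathcal G$, $\dim\Gamma<j$ and $q\ge1$, then there are at most $Cq^\delta$ pairs of sets $T_i,Z_i\in\mathcal A_b$ with*

$$
\Gamma\subset\bigcup_iT_i,\qquad T_i\cap G_q\subset Z_i,\qquad\dim Z_i<j .
$$

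*Proof.* Choose an integer $\lambda\ge\max\{2,4d^2/\delta\}$ and put

$$
\ell:=\lambda^j,\qquad e:=2\lambda^{j-1},\qquad D:=e^j .
$$

Then $D\ge2\ell^{j-1}$ and $e/\ell=2/\lambda$. The constants $C_1,C_2$ below, and those implied by $O(\cdot)$, depend only on $d$ and $\lambda$.

By (F2), $\Gamma$ is covered by at most $J$ maps $\varphi$ defined on $(0,1)^{j-1}$. Divide this domain into cubes of side $h$, where the integer $1/h$ will be chosen later. Consider one map $\varphi$ and one cube, with center $t_0$. Let $\psi$ be the Taylor polynomial of degree less than $\ell$ of $u\mapsto\varphi(t_0+u)$ at the origin. Its coefficients are bounded by one. By Taylor's theorem, the image of the cube under $\varphi$ lies in the tube

$$
T:=\{x\in\mathbb R^d:\ |x-\psi(u)|_\infty\le(dh)^\ell\ \text{ for some }u\text{ with }|u|_\infty\le h\}.
$$

This set belongs to $\mathcal A_b$ for some $b$ depending only on $d$ and $\lambda$.

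Fix a set $I$ of $j$ coordinates. There are $D$ monomials $x^\nu$ in these coordinates with every exponent less than $e$. Let $p_\nu$ be the part of the polynomial $\psi(u)^\nu$ of degree less than $\ell$. If $x\in T$, and $u$ is as in the definition of $T$, then

$$
x^\nu=\psi(u)^\nu+O(h^\ell)=p_\nu(u)+O(h^\ell). \tag{4.1}
$$

Take any points $x_1,\dots,x_D\in T\cap G_q$, with corresponding parameters $u_1,\dots,u_D$, and form the $D\times D$ matrix $B=(x_i^\nu)_{i,\nu}$. By (4.1), $B=B_0+B_1$, where $B_0=(p_\nu(u_i))$ has entries $O(1)$ and $B_1$ has entries $O(h^\ell)$.

The polynomials of degree less than $\ell$ in $j-1$ variables form a space of dimension at most $\ell^{j-1}\le D/2$. Hence $B_0$ has rank at most $D/2$. When we expand $\det B$ by multilinearity, every nonzero term therefore contains at least $D/2$ rows of $B_1$. This shows that

$$
|\det B|\le C_1h^{\ell D/2}. \tag{4.2}
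$$

On the other hand, the entries of $B$ are integer multiples of $q^{-je}$, so

$$
\det B\in q^{-jeD}\,\mathbb Z . \tag{4.3}
$$

Choose $C_2\ge1$ with $C_2^{\ell D/2}>C_1$, and set

$$
1/h:=\lceil C_2q^{2je/\ell}\rceil=\lceil C_2q^{4j/\lambda}\rceil .
$$

Then (4.2) and (4.3) force $\det B=0$.

Since the points were arbitrary, the vectors $(x^\nu)_\nu$, $x\in T\cap G_q$, do not span $\mathbb R^D$. So there is a nonzero polynomial $P_I$ in the coordinates $I$, of degree at most $je$, that vanishes on $T\cap G_q$. Put

$$
Z:=\bigcap_{\#I=j}\{P_I=0\}.
$$

Each projection of $Z$ on $j$ coordinates has empty interior, so $\dim Z<j$ by (F1). After enlarging $b$, we also have $Z\in\mathcal A_b$.

The number of tubes is at most $Jh^{-(j-1)}\le Cq^{4d^2/\lambda}\le Cq^\delta$. ∎

*Proof of Theorem 4.1.* We prove the following assertion by induction on $j=0,\dots,d$.

> For all $b$ and $\delta>0$ there is $k=k(d,j,b,\delta)$ such that, for each tame $\mathcal F$, the following holds with some constant $C$. If $V\subset X$, $V\in\mathcal A_b$, $\dim V\le j$, $F\in\mathcal F$ and $q\ge1$, then $V\cap G_q$ can be partitioned into at most $Cq^\delta$ sets $A\cap G_q$ with $A\in\mathcal A_k$, each contained in $F$ or disjoint from it.

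The theorem is the case $j=d$, $V=X$.

If $j=0$, then $V$ is finite, and (F3) bounds its cardinality in terms of $b$ and $d$. We partition it into singletons, which belong to $\mathcal A_2$.

Let $j\ge1$, and consider the boundary of $F$ relative to $V$,

$$
\Gamma:=V\cap\overline{V\cap F}\cap\overline{V\setminus F}.
$$

Each point of $\Gamma$ lies in $\overline U\setminus U$ for $U=V\cap F$ or for $U=V\setminus F$. Hence $\dim\Gamma<j$ by (F1). Moreover, a connected subset of $V\setminus\Gamma$ is contained in $F$ or disjoint from it, because the two closures split it into disjoint relatively closed parts.

The collection $\mathcal A_b$ is a finite union of semialgebraic families. Therefore $\Gamma$ stays in a single tame family as $V$ and $F$ vary.

Apply Lemma 4.2 to this family with exponent $\delta/2^{d+1}$. We obtain sets $T_i,Z_i\in\mathcal A_{b_1}$, with $b_1$ depending only on $d$ and $\delta$. Then apply (F3) to the polynomials that define $V$ and all the $T_i$. This partitions $V$ into at most $Cq^{\delta/2}$ connected sets $\sigma\in\mathcal A_{b_2}$, with $b_2$ depending only on $d$, $b$ and $\delta$. Each $\sigma$ is contained in, or disjoint from, each tube. There are two cases.

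*Case 1.* The set $\sigma$ meets no tube. Then it avoids $\Gamma$, so it is contained in $F$ or disjoint from $F$. We keep $\sigma\cap G_q$ as one piece.

*Case 2.* The set $\sigma$ lies in some $T_i$. Then $\sigma\cap G_q=V'\cap G_q$, where $V':=\sigma\cap Z_i$ belongs to $\mathcal A_{b_1+b_2}$ and has dimension less than $j$. The induction hypothesis, with exponent $\delta/2$, partitions this set into at most $Cq^{\delta/2}$ pieces.

In total there are at most $Cq^\delta$ pieces. We may take

$$
k(d,j,b,\delta):=\max\{b_2,\ k(d,j-1,b_1+b_2,\delta/2)\},
$$

which does not depend on $\mathcal F$. ∎

## 5. Risk performance

Fix positive integers $d,\kappa,r$ and a number $0<\delta<1$. Let $k:=k(d,\delta/(2\kappa))$ be given by Theorem 4.1. For $n\ge4$ and $q\le n^\kappa$, our classifier $\widehat\Omega$ is the output of Steps 1 and 2 of Section 3 with the dictionary

$$
\mathcal D:=\{A\cap G_q:\ A\in\mathcal A_k\}\setminus\{\varnothing\}.
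$$

The sets $\{p>0\}$ with $\deg p\le k$ form a class of VC dimension $D_k:=\binom{k+d}{d}$. By Sauer's lemma,

$$
\#(\mathcal D)\le2^{2^k}\big(\#(G_q)+1\big)^{kD_k}, \tag{5.1}
$$

which is polynomial in $n$.

**Theorem 5.1.** *The classifier $\widehat\Omega$ can be computed in time $O(n^{c})$, where $c$ depends only on $d$, $\kappa$ and $\delta$. For every $\rho$, with probability at least $1-10n^{-r}$, the following hold for all tame families $\mathcal F$, all $m\ge1$ and all $S\in\mathcal S_m(\mathcal F)$.*

(i) *With $C$ depending only on $d,\kappa,\delta,r$ and $\mathcal F$,*

$$
R(\widehat\Omega)\le R(S^{[q]})+C\Big(\frac{mn^\delta}n\Big)^{1/2}.
$$

(ii) *If $\rho$ satisfies the margin condition of order $\alpha\in[0,\infty]$, then*

$$
\mathcal E(\widehat\Omega)\le2\mathcal E(S^{[q]})+C\Big(\frac{mn^\delta}n\Big)^{(1+\alpha)/(2+\alpha)},
$$

*where $C$ now depends on the margin parameters as well.*

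*Proof.* Let $S$ be as in (1.2). The sets $P_i\cap F_i$ and $P_i\setminus F_i$ partition $X$, and each is contained in $S$ or disjoint from it. They belong to a tame family that depends only on $\mathcal F$.

Apply Theorem 4.1 to each of these at most $2m$ sets, and keep the pieces contained in that set. Together these pieces partition $G_q$, so

$$
M(S\cap G_q)\le Cm\,q^{\delta/(2\kappa)}\le Cm\,n^{\delta/2}.
$$

By (3.3) and (5.1), $\varepsilon\le C(\log n)^2/n$. Hence $M(S\cap G_q)\,\varepsilon\le Cmn^{\delta-1}$.

The pullback of $S\cap G_q$ is $S^{[q]}$. Thus (i) follows from (3.4) with $\gamma=0$, and (ii) follows from (3.5), since $1/(2-\gamma)=(1+\alpha)/(2+\alpha)$. The event used in the proof of Theorem 3.1 depends on neither $\mathcal F$ nor $\gamma$. The running time is established in Section 7. ∎

The rounding of the competitor has no effect when the features lie in $G_q$. It can also be removed in two other situations. The second is a smoothed benchmark in the spirit of [10].

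**Corollary 5.2.** *On the event of Theorem 5.1, the following hold.*

(i) *If $\rho_X$ has a bounded density and $q\ge n$, then $S^{[q]}$ may be replaced by $S$ in both bounds, with constants depending also on the density bound.*

(ii) *Let $\rho$ be arbitrary, $F\in\mathcal F$, and let $u$ be uniform on $[-\sigma,\sigma]^d$, where $q\sigma^d\ge n$. Then*

$$
R(\widehat\Omega)\le\mathbb E_uR\big((F+u)\cap X\big)+Cn^{(\delta-1)/2}.
$$

*Proof.* The boundaries of the members of a tame family form a tame family of sets of dimension less than $d$. By (F2) with $\ell=1$, their $1/q$-neighborhoods in the maximum norm have volume at most $C/q$.

If $x\in S\triangle S^{[q]}$, then the segment from $x$ to $\pi_q(x)$ meets the boundary of some $P_i\cap F_i$. In case (i) this gives $|R(S)-R(S^{[q]})|\le Cm/n$. This term is absorbed in the remainders when $m\le n$, and the bounds are trivial when $m>n$.

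For (ii), the sets $F_u=(F+u)\cap X$ form a tame family. If $x\in F_u\triangle F_u^{[q]}$, then $x-u$ is within $1/q$ of the boundary of $F$. For each fixed $x$, this has probability at most $C/(q\sigma^d)\le C/n$. We conclude by averaging Theorem 5.1(i) over $u$. ∎

The same classifier also recovers the rates of [5, 7] up to the factor $n^\delta$, for every order of smoothness and every marginal.

**Corollary 5.3.** *Take $q=n^\kappa$. Suppose that (1.1) holds with $\alpha<\infty$ and that $\eta$ is a continuous function in $B^\beta_\infty(L_p(X))$, where $\beta-d/p\ge1/\kappa$. Then, with probability at least $1-10n^{-r}$,*

$$
\mathcal E(\widehat\Omega)\le Cn^{\delta}\,n^{-(1+\alpha)\beta/((2+\alpha)\beta+d)} .
$$

*Proof.* For each $m$ there is a piecewise polynomial $\eta_m$ of degree at most $\beta$, on a partition into at most $m$ dyadic cubes, with $\sup_X|\eta-\eta_m|\le Cm^{-\beta/d}$; see [7, Section 6] and the references there. The set $S=\{\eta_m\ge0\}$ lies in $\mathcal S_m(\mathcal F)$ for a semialgebraic family $\mathcal F$ that depends only on $d$ and $\beta$.

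By the Besov embedding theorem, $\eta$ is Hölder continuous with exponent $1/(2\kappa)$. Hence $|\eta-\eta\circ\pi_q|\le Cn^{-1/2}$, and

$$
|\eta|\le C(m^{-\beta/d}+n^{-1/2})\quad\text{on } S^{[q]}\triangle\Omega^*.
$$

Take $m=\lceil n^{d/((2+\alpha)\beta+d)}\rceil$. Then $n^{-1/2}\le Cm^{-\beta/d}$, so (1.1) gives $\mathcal E(S^{[q]})\le Cm^{-(1+\alpha)\beta/d}$. Now apply Theorem 5.1(ii). ∎

**Remark 5.4.** Arbitrary Boolean combinations of $m$ members of $\mathcal F$, such as forests and weighted votes, can be treated as well. Apply Theorem 4.1 to each member with exponent $\delta/(2^{d+1}\kappa)$, and then apply (F3) to all the polynomials that occur. The combination is constant on the grid points of each resulting cell. With a larger $k$, still independent of $\mathcal F$, Theorem 5.1 therefore holds for these sets with $m^{2^d}$ in place of $m$.

## 6. Lower bounds

We now show that the restriction $q\le n^\kappa$ and the factor $n^\delta$ are both forced, already for $m=1$ and for families consisting of one set in the plane. The proof combines Assouad's argument with a construction of the kind used to show that the Bombieri–Pila bound is sharp [21].

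**Theorem 6.1.** *Let $d=2$ and $0\le\alpha<\infty$. Let $q_n$ and $M_n$ be powers of two such that*

$$
M_n\le n,\qquad q_n\to\infty,\qquad \frac{\log M_n}{\log q_n}\to0 .
$$

*For every classification algorithm, possibly randomized, there is an entire function $\psi$, real on $\mathbb R$, such that the tame set $S=\{x\in X:x_2\ge\psi(x_1)\}$ has the following property. For infinitely many $n$ there is a measure $\rho$, with marginal supported on $G_{q_n}$ and satisfying (1.1) with $C_\alpha=4^\alpha$, for which*

$$
\mathcal E(S)=0\qquad\text{and}\qquad\mathbb E\,\mathcal E(\widehat\Omega)\ge\frac1{16}\Big(\frac{M_n}n\Big)^{(1+\alpha)/(2+\alpha)} .
$$

*Proof.* We construct polynomials $P_j$ with dyadic rational coefficients and positive tolerances $\tau_j$, starting from $P_0=1/2$ and $\tau_0=1/4$. They will satisfy

$$
\tau_j\le\tau_{j-1}/4,\qquad |P_j(z)-P_{j-1}(z)|\le\tau_{j-1}/2\quad\text{for }z\in\mathbb C,\ |z|\le j. \tag{6.1}
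$$

In particular, each $P_j$ maps $[0,1]$ into $[1/4,3/4]$.

Suppose that $P=P_{j-1}$ has been constructed, and let $2^a$ be a common denominator of its coefficients. Choose $n$ larger than all previous choices and so large that $q_n\ge2^aM^{1+\deg P}$, where $M=M_n$. Both sides are powers of two, so the points

$$
z_i:=\big(i/M,\ P(i/M)\big),\qquad i=1,\dots,M,
$$

belong to $G_{q_n}$.

Put $h:=(M/n)^{1/(2+\alpha)}$. For $s\in\{-1,1\}^M$, define $\rho_s$ as follows. Each $z_i$ has mass $h^\alpha/M$, and $\eta(z_i)=s_ih/4$. The remaining mass is placed at $(0,1)$, where $\eta=1$. These measures satisfy (1.1) with $C_\alpha=4^\alpha$.

If $s$ and $s'$ differ in one coordinate, the Kullback–Leibler divergence between the laws of the sample is

$$
\frac{nh^\alpha}M\cdot\frac h4\log\frac{1+h/4}{1-h/4}\le\frac{nh^{2+\alpha}}{6M}=\frac16 .
$$

By Pinsker's inequality, their total variation distance is less than $1/2$. So when $s$ is uniformly random, the algorithm disagrees with $s_i$ at $z_i$ with probability at least $1/4$. Each such disagreement contributes $h^{1+\alpha}/(4M)$ to the excess risk. We can therefore fix an $s$ for which

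$$
\mathbb E\,\mathcal E(\widehat\Omega)\ge h^{1+\alpha}/16 .
$$

By interpolation and a small perturbation of the coefficients, there is a polynomial $Q$ with dyadic rational coefficients such that $s_iQ(i/M)<0$ for all $i$. After multiplying $Q$ by a small power of two, we have $|Q(z)|\le\tau_{j-1}/2$ for $|z|\le j$. Set

$$
P_j:=P_{j-1}+Q,\qquad\tau_j:=\tfrac12\min_i|Q(i/M)| .
$$

Then (6.1) holds, which completes the inductive step.

By (6.1), the $P_j$ converge locally uniformly to an entire function $\psi$, and $|\psi-P_j|\le\tau_j$ on $[0,1]$. At stage $j$, the number $\psi(i/M)-P_{j-1}(i/M)$ therefore has the sign of $Q(i/M)$, which is $-s_i$. So $z_i\in S$ exactly when $s_i=1$. Also $(0,1)\in S$. Hence $\mathcal E(S)=0$ for the measure chosen at each stage. ∎

**Remark 6.2.** If $\log q_n/\log n\to\infty$, we may take $M_n>n/2$. The expected excess risk is then at least $1/32$ infinitely often. Thus $O(\log n)$ digits is the exact threshold for competing with all tame families uniformly in $\rho$.

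If instead $\log q_n$ is of order $\log n$, and $1\le\omega_n=n^{o(1)}$ is prescribed, we may take $M_n=n^{o(1)}$ with $M_n/\omega_n\to\infty$. Thus $n^\delta$ cannot be replaced by $\omega_n$ in Theorem 5.1(i), nor in Theorem 5.1(ii) for any finite $\alpha$.

## 7. Numerical implementation

It remains to verify the running time in Theorem 5.1. The parametrizations and tubes of Section 4 occur only in the analysis. The algorithm needs just the dictionary and the rounded samples.

To list the dictionary, we first list the traces on $G_q$ of the sets $\{p>0\}$ with $\deg p\le k$. We add the grid points one at a time and test both extensions of each trace found so far. A proposed trace is realizable exactly when some $p$ satisfies $p\ge1$ on its points and $p\le0$ on the other points already added. This is a linear feasibility problem in the coefficients of $p$, whose entries have $O(\log n)$ bits. By Sauer's lemma, the list has polynomial length at every stage. Taking all Boolean combinations of $k$ traces then gives $\mathcal D$.

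The program (2.2) has $2\#(\mathcal D)$ variables and $(q+1)^d$ constraints besides nonnegativity. Its constraint matrix has entries zero and one. Its objective coefficients have $O(\log n)$ bits, because the penalties and the functions $\phi_t$ are rounded. Step 1 thus consists of $O(\log\log n)$ linear programs of polynomial size. Step 2 compares $n$ empirical risks. The output is a table on $G_q$, so classifying a new point takes one lookup. This completes the proof of Theorem 5.1.

The exponent obtained in this way grows very quickly with $d$ and $\kappa/\delta$, and we make no claim of practical efficiency. The constant $C_{\mathcal F}$ comes from (F2), and we have not estimated it. The output need not belong to the family with which it competes. Finally, Theorem 6.1 concerns algorithms that compete with all tame families. It does not rule out removing the digit restriction for a family known in advance.
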